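\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BPL}[1]{\medskip\noindent\textbf{Proof of Lemma \ref{#1}.} }
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1.} }

\begin{document}

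\title{Non-Lipschitz Minimisers of the Schatten $p$-Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_1,s_2,\dots$ denote the singular values of a matrix. We study the strictly convex functional
\[ \tag{1}\label{0}
E_p(u,\Omega)\,:=\,\frac1p\int_\Omega\sum_j s_j(\D u)^p,\qquad u:\Omega\subseteq\R^n\longrightarrow\R^N,
\]
which is the Dirichlet integral when $p=2$. In sufficiently high dimension $n$ we construct:

\noindent i) for every $5/3<p<2$, a minimiser $u:\R^n\to\R^3$ of \eqref{0} which is homogeneous of degree $\ga<1$, and hence has unbounded gradient,

\noindent ii) such minimisers with $\ga>0$ as small as we wish, if $p$ is close to $2$,

\noindent iii) for every $p>2$ and $\al>0$, a minimiser with polynomial boundary values which is not $C^{1,\al}$.

\noindent Thus the everywhere regularity of $p$-harmonic maps is lost when the Euclidean norm of the gradient is replaced by its Schatten norm. The proof reduces the problem to a vectorial ODE system whose tangential and normal parts act on different scales as $n\to\infty$.
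\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regularity of minimisers of convex functionals $\int F(\D u)$ is the subject of Hilbert's nineteenth problem. In the scalar case it was settled by De Giorgi and Nash. For maps $u:\Omega\subseteq\R^n\to\R^N$ the answer is negative. Ne\v{c}as \cite{N} found a Lipschitz minimiser which is not $C^1$, \v{S}ver\'ak-Yan \cite{SY} found non-Lipschitz and unbounded ones, and Mooney-Savin \cite{MS} gave singular examples in low dimensions. In these works the integrand is designed to fit the singular map. The main positive result is due to Uhlenbeck \cite{U}, and to Tolksdorf \cite{T} and Acerbi-Fusco \cite{AF} for $p<2$: minimisers of $\int|\D u|^p$, where $|\cdot|$ is the Euclidean norm, are $C^{1,\al}$ in all dimensions.

This paper concerns another standard extension of the $p$-Dirichlet integral to maps, the \emph{Schatten $p$-energy}
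\begin{equation}\label{1.1}
E_p(u,\Omega)\,=\,\frac1p\int_\Omega \operatorname{tr}\big(\D u\,\D u^\top\big)^{p/2},\qquad 1<p<\infty.
\end{equation}
Its integrand is strictly convex and invariant under orthogonal transformations of the domain and of the target. It equals $|\D u|^p/p$ when $N=1$ or $p=2$. The Euler-Lagrange system is
\begin{equation}\label{1.2}
\operatorname{div}S(\D u)\,=\,0,\qquad S(X):=(XX^\top)^{(p-2)/2}X .
\end{equation}
As $p\to\infty$ the Schatten norm tends to the operator norm, so \eqref{1.1} is the natural $L^p$ approximation of the optimal Lipschitz extension problem of Sheffield-Smart \cite{SS}. Daskalopoulos-Uhlenbeck \cite{DU} use it to construct best Lipschitz maps between hyperbolic surfaces, and Schatten integrals with exponent below $2$ arise there as the dual problems. In dimension two they prove higher differentiability and higher integrability. They also point out that the disparity between singular values defeats the usual methods for $C^{1,\al}$ regularity. To the best of our knowledge, neither everywhere regularity nor a singular minimiser of \eqref{1.1} was known for any $p\neq2$ when $n\geq3$ and $N\geq 2$.

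We show that \emph{there is no everywhere regularity theorem for \eqref{1.1}, even for $p$ arbitrarily close to $2$}. For $3/2<p<2$, let $\rho(s):=(se^{-s^2/2})^{1/(p-1)}$ and
\begin{equation}\label{1.3}
\ga_p\,:=\,\inf\left\{\frac{(p-1)\int\rho\,|g'|^2\,ds}{\int\rho\,g^2\,ds}\ :\ 0\neq g\in C^\infty_c\big(\sqrt{2-p},\infty\big)\right\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{theorem1} The functional \eqref{1.1} has the following properties.
\begin{enumerate}
\item\label{(1)} Let $5/3<p<2$ and $\ga_p<\ga<1$. For every sufficiently large $n$ there is a non-zero map $u\in W^{1,p}_{\rm loc}(\R^n,\R^3)$, positively homogeneous of degree $\ga$ and locally Lipschitz off the origin, which is the unique minimiser of $E_p$ on every ball for its own boundary values. In particular, $\D u$ is unbounded near the origin.
\item\label{(2)} We have $\ga_p<1$ for all $3/2<p<2$, and $\ga_p\to0$ as $p\uparrow2$.
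\item\label{(3)} Let $p>2$ and $0<\al<1$. For every sufficiently large $n$, the minimiser of $E_p$ on the unit ball of $\R^n$ with boundary values $x_1(x_2,\dots,x_n)$ is not $C^{1,\al}$ on any neighbourhood of the origin.
\end{enumerate}
\end{theorem}

By items \eqref{(1)} and \eqref{(2)}, every H\"older estimate for $u$ itself fails for suitable $p$ and $n$. This happens although the integrand on $3\times n$ matrices lies between $|X|^p/p$ and $3^{1-p/2}|X|^p/p$. Item \eqref{(3)} says that for $p>2$ no H\"older exponent for $\D u$ is valid in all dimensions. It should be compared with the scalar case, where Oh \cite{O} proved that the planar exponent is valid in all dimensions for $p$ slightly above $2$. For the Euclidean norm, upper bounds on the exponent are given by the examples of Balci-Behn-Diening-Storn \cite{BBDS}. Theorem \ref{theorem1} does \emph{not} decide whether minimisers are Lipschitz when $p>2$ or $p\leq5/3$, and we do not estimate the smallest admissible $n$.

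Let us describe the construction behind item \eqref{(1)}. The map is determined by a plane curve $w(\theta)$, where $\theta$ is the angle to a subspace of codimension two. We split the ODE system for $w$ into its parts along and orthogonal to the momentum, and we scale the two parts separately, a device used by Katzourakis \cite{K} for $L^p$ systems as $p\to\infty$. Here the large parameter is $n$. The size of the momentum varies on the scale $n^{-1/2}$, whereas its direction can turn on the much shorter scale $n^{-1/p}$.

Outside a cone of aperture comparable to $n^{-1/2}$, our map is a scalar $p$-harmonic function which vanishes on the cone. Its degree is less than one because the cone is thin. The difficulty is to fill in the cone. The curve $w$ leaves the origin, turns back sharply, and then makes finitely many small loops, the last of which ends in the scalar direction. In the limit the loops are homothetic solutions of a curvature flow, of the kind studied by Abresch-Langer \cite{AL} and Andrews \cite{A}. The pieces are matched by shooting arguments of Wa\.zewski type and by the Poincar\'e-Miranda theorem.

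\section{Basics and reduction to an ODE system}

We write $[t]^a:=|t|^{a-1}t$. The map $S$ in \eqref{1.2} keeps the singular vectors of $X$ and replaces each singular value $s_j$ by $s_j^{p-1}$. It is continuous, and it is the derivative of the integrand of \eqref{1.1}. By strict convexity, a weak solution of \eqref{1.2} is the unique minimiser for its boundary values.

We use the Poincar\'e-Miranda theorem \cite{M} in the following form. If $H_1,\dots,H_k$ are continuous on a compact box in $\R^k$, and each $H_j$ is $\geq0$ on one of the two faces orthogonal to the $j$-th axis and $\leq0$ on the other, then the $H_j$ have a common zero.

Until the end of Section \ref{section6} we fix $5/3<p<2$ and $\ga_p<\ga<1$. Write $x=(z,y)\in\C\times\R^{n-2}$, with $z=r\sin\theta\,e^{i\phi}$, $|y|=r\cos\theta$ and $0\leq\theta\leq\pi/2$. Given an integer $m\geq1$ and a curve $w=w_1+iw_2$ in $\C\cong\R^2$, set
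\begin{equation}\label{2.1}
u(x)\,:=\,r^\ga\big(w_1(\theta)e^{im\phi},\,w_2(\theta)\big)\ \in\ \C\times\R .
\end{equation}
Let $Q,P\in\C$ be the first and second columns of $S([\ga w,w'])$, and put
\[
J:=\sin\theta\cos^{n-3}\theta,\qquad M:=n-1+(\ga-1)(p-1).
\]

\begin{lemma}[Reduction]\label{lemma1}
Let $n\geq4$ and $w\in C^1(0,\pi/2)$. Suppose that $w'$ and $w/\sin\theta$ are bounded and that
\begin{equation}\label{2.2}
P'+\frac{J'}{J}P+MQ\,=\,\Big(\frac m{\sin\theta}\Big)^p[w_1]^{p-1}
\end{equation}
in the sense of distributions. Then \eqref{2.1} is a weak solution of \eqref{1.2} on $\R^n$, and it is locally Lipschitz off the origin.
\end{lemma}

\BPL{lemma1} Use the orthonormal vectors $e_r,e_\theta,e_\phi$ in the domain and $(e^{im\phi},0)$, $(0,1)$, $(ie^{im\phi},0)$ in the target. Then $r^{1-\ga}\D u$ is block diagonal, with blocks $[\ga w,w']$ and $mw_1/\sin\theta$, and it vanishes in all other directions. Hence $\operatorname{div}S(\D u)$ is a power of $r$ times the difference of the two sides of \eqref{2.2}, away from $\{z=0\}\cup\{y=0\}$. These subspaces have codimension at least two, and $|\D u|\leq Cr^{\ga-1}$. The usual cut-off argument removes them first away from the origin, and then removes the origin. \qed

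\section{The fundamental equations for the profile}

Where $w\neq0$ we write $w=Re^{i\de}$, $\al:=R'/R$, $\be:=\de'$ and
\[
X:=\begin{pmatrix}\ga&\al\\0&\be\end{pmatrix}.
\]
Let $\Sigma,\Pi\in\C$ be the columns of $S(X)$, so that $(Q,P)=R^{p-1}e^{i\de}(\Sigma,\Pi)$. Then \eqref{2.2} becomes
\begin{equation}\label{3.1}
\de'=\be,\qquad \Pi'=-\Big((p-1)\al+i\be+\frac{J'}J\Big)\Pi-M\Sigma+\Big(\frac m{\sin\theta}\Big)^p[\cos\de]^{p-1}e^{-i\de}.
\end{equation}
The amplitude $R$ is recovered by integration, up to a constant factor. The system is invariant under $\de\mapsto\de+\pi$, which corresponds to $w\mapsto-w$. We introduce
\begin{equation}\label{3.2}
\begin{gathered}
\Pi=:L^{p-1}e^{i\psi},\qquad \vt:=\de+\psi,\qquad B:=\be/L,\qquad \p:=L^{-1}\frac d{d\theta},\\
\ell:=(M\ga^{p-1})^{-1/p},\qquad \vr:=\frac1{\ell L},\qquad \eta:=\Big(\frac{m\ell}{\sin\theta}\Big)^p,\qquad \mD:=\vr^p[B]^{p-1}.
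\end{gathered}
\end{equation}
Thus $\vt$ is the direction of the momentum $P$, and $\psi$ is the angle from $w$ to $P$. We call $\int L\,|d\theta|$ the \emph{$\p$-time}.

\begin{lemma}[The split system]\label{lemma2}
The following hold for $L\geq L_0$, with $L_0$ and all constants depending only on $p,\ga$.
\begin{enumerate}
\item \eqref{3.1} is a closed system for $(\de,\Pi)$ with continuous right hand side. Its solutions are unique and depend continuously on the data as long as $(B,\cos\de)\neq(0,0)$.
\item $B$ has the sign of $\sin\psi$, and
\begin{equation}\label{3.3}
|B|\leq2|\sin\psi|,\qquad|\sin\psi-B|\leq C\ell^p|\mD|,\qquad \al/L=\cos\psi+O(L^{-p}).
\end{equation}
\item We have $\p\de=B$ and
\begin{align}
\p\vt\,&=\,\mD-\eta\vr^p[\cos\de]^{p-1}\sin\vt,\label{3.4}\\
\p\log\vr\,&=\,\cos\psi+\frac1{p-1}\Big(\frac{J'}{JL}-\eta\vr^p[\cos\de]^{p-1}\cos\vt\Big)+O\big(nL^{-2}+L^{-p}\big).\label{3.5}
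\end{align}
\end{enumerate}
\end{lemma}

\BPL{lemma2} Let $\La\geq\la$ be the singular values of $X$. Then $\la\leq\ga$, $\La\la=\ga|\be|$, $\La^2=\al^2+\be^2+O(1)$ and $\La\geq L$. The singular value decomposition gives $S(X)=\mathsf cX+\mu\operatorname{cof}X$, where
\[
\mathsf c=\frac{\La^p-\la^p}{\La^2-\la^2},\qquad \mu=\operatorname{sgn}(\be)\,\frac{\La\la^{p-1}-\la\La^{p-1}}{\La^2-\la^2}.
\]
Therefore
\begin{equation}\label{3.6}
\Sigma=\mathsf c\ga+\mu\be-i\mu\al,\qquad\Pi=\mathsf c\al+i(\mathsf c\be+\ga\mu).
\end{equation}

\Step{1} At an invertible $2\times2$ matrix, the Hessian of the integrand has the eigenvalues $(p-1)\La^{p-2}$, $(p-1)\la^{p-2}$ and $(\La^{p-1}\pm\la^{p-1})/(\La\pm\la)$. All of them are at least $(p-1)\La^{p-2}$. So $(\al,\be)\mapsto\Pi$ is the gradient of a superlinear, locally uniformly convex function, and it has a locally Lipschitz inverse. It follows that $\mathsf c$, $\mu=(\operatorname{Im}\Pi-\mathsf c\be)/\ga$ and $\Sigma$ are locally Lipschitz functions of $\Pi$. The only non-Lipschitz term in \eqref{3.1} is $[\cos\de]^{p-1}$. Where $\be\neq0$ it does not affect uniqueness, since $\de$ may be taken as the independent variable. Continuous dependence follows from uniqueness.

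\Step{2} We have $\mathsf c=\La^{p-2}(1+O(\La^{-p}))$ and $|\mu|\leq2\la^{p-1}/\La$, and $\mu$ has the sign of $\be$ because $p<2$. By \eqref{3.6}, $L=\La(1+O(L^{-p}))$ and
\[
\cos\psi=\frac\al L\big(1+O(L^{-p})\big),\qquad \sin\psi=B\big(1+O(L^{-p})\big)+\ga\mu L^{1-p}.
\]
The last term is $O(L^{-p}|B|^{p-1})=O(\ell^p|\mD|)$. This gives \eqref{3.3}.

\Step{3} Divide \eqref{2.2} by $P=(RL)^{p-1}e^{i\vt}$. Since $\det S(X)=[\ga\be]^{p-1}$, we have $\operatorname{Im}(\Sigma/\Pi)=-[\ga\be]^{p-1}L^{2-2p}$, and the imaginary part is \eqref{3.4}. By \eqref{3.6}, $\operatorname{Re}(\Sigma/\Pi)=\ga\al(\mathsf c^2-\mu^2)L^{2-2p}=O(1/L)$, and the real part is \eqref{3.5}. \qed

\medskip

We shall also use the quantities
\begin{equation}\label{3.7}
\nu:=\frac p{2-p}>5,\qquad \De:=\frac\pi\nu=\frac{2\pi}p-\pi,\qquad \e:=\ell\sqrt n\asymp n^{-1/(2\nu)}.
\end{equation}
Note that $\ell^p\asymp1/n\asymp\e^{2\nu}$. For fixed $m$ and $\theta\asymp n^{-1/2}$ we have $\eta\asymp\e^p$.

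\section{The outer and the inner region}

We begin with the eigenvalue \eqref{1.3}. It belongs to the operator
\[
\mathcal Lg:=(p-1)\rho^{-1}(\rho g')'=(p-1)g''+(1/s-s)g'.
\]

\noindent\textbf{Proof of \eqref{(2)} of Theorem \ref{theorem1}.} Let $s_p:=\sqrt{2-p}$. The function $g=s-s_p^2/s$ vanishes at $s_p$, lies in the closure of the test functions, and satisfies $\mathcal Lg+g=(2p-3)g/s^2>0$ for $s>s_p$. Hence $\ga_p<1$. Next, let $g$ be linear in $\log s$ on $[s_p,\sqrt{s_p}]$, with $g(s_p)=0$ and $g=1$ on $[\sqrt{s_p},\infty)$. Since $\rho\leq s$ on $(0,1)$, its quotient in \eqref{1.3} is $O(1/|\log s_p|)$ as $p\uparrow2$. \qed

\medskip

Since $\ga>\ga_p$, Sturm comparison gives $s_0\in(\sqrt{2-p},1)$ such that the non-trivial solution of $\mathcal Lg+\ga g=0$ with $g(s_0)=0$ has another zero beyond $s_0$. We fix also $\sqrt{2-p}<s_2<s_1<s_0$.

\begin{lemma}[The outer region]\label{lemma3}
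For large $n$ there are $\theta_*\in[s_0/\sqrt n,3/\sqrt n]$ and a real function $v$ with bounded derivative on $[\theta_*,\pi/2)$ such that $v(\theta_*)=0$, $v'(\theta_*)=1$ and $w=iv$ solves \eqref{2.2}.
\end{lemma}

\BPL{lemma3} For $w=iv$, \eqref{2.2} is the scalar equation for homogeneous $p$-harmonic functions, which is regular where $(v,v')\neq0$. We solve it with the stated initial values. While $v>0$, the function $a:=\tan\theta\;v'/v$ satisfies
\[
q\sin\theta\cos\theta\;a'=qa-\cos^2\theta\,\big((p-1)a^2+a\big)+\sin^2\theta\,\big((n-3)a-M\ga\big),
\]
where $q=1+(p-2)v'^2/(\ga^2v^2+v'^2)\in[p-1,1]$. It starts from $+\infty$ and cannot return there. At $a=\ga$ we have $a'<0$. At $a=2$ the right hand side is at least $(n-5)\sin^2\theta-6$, which is positive for $\theta\geq3/\sqrt n$ and large $n$.

Let $\mA$ be the set of $\theta_*$ for which $a$ reaches $\ga$. Let $\mB$ be the set for which, without having reached $\ga$, it exceeds $2$ at some $\theta>3/\sqrt n$. These sets are open and disjoint, and $3/\sqrt n\in\mB$. In the variable $s=\sqrt n\,\theta$, the equation for $1/a$ converges on $\{a\geq\ga/2\}$ to the equation for $g/(sg')$, where $\mathcal Lg+\ga g=0$. So $s_0/\sqrt n\in\mA$ for large $n$. Some $\theta_*$ in between lies in neither set. For it $\ga<a\leq2$ on $(3/\sqrt n,\pi/2)$, and the lemma follows. \qed

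\medskip

In the inner region the relevant quantity compares the two large singular values of $\D u$. It is
\begin{equation}\label{4.1}
K:=\frac{\eta\vr^p|\cos\de|^p}{p-1}=\frac1{p-1}\Big|\frac{m\cos\de}{L\sin\theta}\Big|^p.
\end{equation}

\begin{lemma}[The inner region]\label{lemma4}
Let $I\subset(0,\pi/2)$ be a compact interval. There is $m$ such that the following holds for large $n$. For $(s,A,K_0)\in[s_1,4]\times I\times[1/4,1]$, consider the solution of \eqref{3.1} with
\[
\de=-A,\quad\psi=\pi/2,\quad K=K_0\qquad\text{at }\theta=s/\sqrt n.
\]
\begin{enumerate}
\item For increasing $\theta$ it keeps $\cos\de>0$ until it reaches $\vr=1$, at a point where $\sqrt n\,\theta\leq s+(s_0-s_1)/2$. At this point $\psi=\pi+o(1)$ and $\de=-A+o(1)$, uniformly as $n\to\infty$.
\item There is a continuous function $H(s,A,K_0)$, non-negative for $K_0=1$ and non-positive for $K_0=1/4$, with the following property. If $H=0$, the solution exists on $(0,s/\sqrt n]$ and $|w|+\theta|w'|=O(\theta^2)$ as $\theta\to0$.
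\end{enumerate}
\end{lemma}

\BPL{lemma4} Fix $\bar\de\in(\max I,\pi/2)$ and $b_2:=\min\{\bar\de,\pi/2-\bar\de\}/4$. We work where $|\de|\leq\bar\de+b_2$, $K\leq2$ and $\theta\leq5/\sqrt n$. In this proof $c,C$ are independent of $m$ and $n$, and $o(1)$ refers to $n\to\infty$ with $m$ fixed.

\Step{1} By \eqref{4.1}, $L\geq cm/\theta$. From Lemma \ref{lemma2} and the identity $\cos\psi-\sin\psi\tan\de=\cos\vt/\cos\de$ we obtain
\begin{equation}\label{4.2}
\begin{gathered}
\frac1p\,\p\log K=(1-K)\frac{\cos\vt}{\cos\de}-\frac GL,\\
G=\frac{(n-3)\tan\theta-(2-p)\cot\theta}{p-1}+O\Big(\frac nL+L^{1-p}\Big).
\end{gathered}
\end{equation}
Thus $|G/L|\leq C/m$. Since $s_2^2>2-p$, for large $m$ we also have
\begin{equation}\label{4.3}
G\geq c\sqrt n\qquad\text{when }\ s_2\leq\sqrt n\,\theta\leq5.
\end{equation}

\Step{2} We show that the momentum turns almost instantly. Suppose $\sqrt n\,\theta\geq s_2$ and $|\sin\psi|\geq\e/2$. Since $L^{-p}=o(\e)$, \eqref{3.3} gives $|B|\asymp|\sin\psi|$. In the equation
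\begin{equation}\label{4.4}
\p\psi=\mD-B-\eta\vr^p[\cos\de]^{p-1}\sin\vt
\end{equation}
the first term then dominates the other two if $\vr\to\infty$, and also if $\vr\geq1$ and $\sin\psi\to0$. Initially $\vr^p\asymp1/\eta\to\infty$, and $(\sin\psi)^{1-p}$ is integrable on $(0,\pi)$. Hence $\psi$ reaches $\pi-\e$ forwards, and $\e$ backwards, in $\p$-time $o(1)$. Meanwhile $\de$, $K$ and $\sqrt n\,\theta$ change by $o(1)$. Going further forwards, $|\psi-\pi|\leq\e$ persists as long as $\vr\geq1$.

\Step{3} On the forward branch we now have $\cos\vt/\cos\de=-1+o(1)$ and $K\leq1+o(1)$. With derivatives taken in $\sqrt n\,\theta$, \eqref{4.1}--\eqref{4.3} give
\[
(1-K)'\geq c+cm(1-K)_+\ \text{ if }K\geq\tfrac12,\qquad (K^{1/p})'\leq-cm\ \text{ if }K\leq\tfrac12.
\]
So $\vr$ reaches $1$ after $\sqrt n\,\theta$ has increased by at most $C(\log m)/m$. By \eqref{4.2} this takes $\p$-time $O(\log(1/\e))$. As $|\p\de|\leq2\e$, the angle $\de$ changes by $o(1)$. This proves (1) for large $m$.

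\Step{4} We control the angles on the backward branch as long as $1/8\leq K\leq2$. There $\vr^p\asymp1/\eta$, and for $\p_-:=-\p$ we have
\[
\p_-\de=-B,\qquad\p_-\psi=B-\mD+V,\qquad V:=(p-1)K\,\frac{\sin\vt}{\cos\de}.
\]
Let $\om:=\min\{1,(\Gamma\eta)^{-1/(2-p)}\}$. Let $b:=0$ where $\om=1$, and $b:=b_1\om$ where $\om<1$. We shall choose $\Gamma$ large, then $b_1\in(0,b_2)$ small, then $m$ large. We claim that the inequalities
\begin{equation}\label{4.5}
|\psi|\leq b_2\om,\qquad \pm\de-\min\{\pm\psi,b\}\leq\bar\de\,\om
\end{equation}
persist. They hold at the end of Step 2, and they are not affected by the upward jump of $b$. They imply $|\de|\leq(\bar\de+b_2)\om$, $|V|\leq C\om$ and $\cos\vt\geq c$. Note also that $|\p\om|\leq C\om/m$.

Since $|B|\leq\om$ and $\vr^p\geq c\Gamma\om^{2-p}$, we have $|\mD|\geq c\Gamma|B|$. Together with \eqref{3.3} this gives $|\mD|\geq c\min\{\Gamma,n\}|\psi|$. We fix $\Gamma$ so large that $|\mD|\geq2|B|$ and $\p_-|\psi|\leq-\om$ when $|\psi|=b_2\om$. This preserves the first inequality.

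By symmetry it remains to consider $Z:=\de-\min\{\psi,b\}$ where $Z\geq3\bar\de\om/4$. There $\vt\geq\bar\de\om/4$, so $V\geq c\om$. We distinguish three cases.
\begin{itemize}
\item If $\psi<0$, then $\p_-Z=-2B+\mD-V\leq-c\om$.
\item If $0\leq\psi<b$, then $\om<1$ and $\mD\leq C\Gamma b_1^{p-1}\om$. So $\p_-Z\leq-c\om$ for small $b_1$.
\item If $\psi\geq b$, then $\p_-Z=-B-\p_-b$ almost everywhere. This is $\leq0$ when $\om=1$. When $\om<1$, \eqref{3.3} gives $B\geq\sin\psi-C\ell^p\Gamma\om\geq b_1\om/2$, so $\p_-Z\leq-b_1\om/4$ for large $m$.
\end{itemize}
Hence $Z-\bar\de\om$ is non-increasing there if $m$ is large, and \eqref{4.5} persists.

\Step{5} By \eqref{4.2} and Step 4, the backward solution can leave $1/8<K<2$ only transversally. Let $\mA$ and $\mB$ be the disjoint open sets of parameters for which it leaves through $K=2$ and through $K=1/8$ respectively. If $K_0=1/4$, then $K$ decreases and the parameter is not in $\mA$. If $K_0=1$, then \eqref{4.2} and \eqref{4.3} show as in Step 3 that $K$ reaches $2$ after $\sqrt n\,\theta$ has decreased by at most $C(\log m)/m$. So this parameter is in $\mA$. Put $H:=\dist(\cdot,\mA^c)-\dist(\cdot,\mB^c)$.

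If $H=0$, then $1/8\leq K\leq2$ and \eqref{4.5} hold down to $\theta=0$. So $L\asymp m/\theta$, and \eqref{3.3} gives $R'/R\geq cm/\theta\geq2/\theta$. Since $|w'|\leq CRL$, (2) follows. \qed

\section{Chains of loops}

From now on $m$ is fixed, and constants may depend on it. In this section $s_2\leq\sqrt n\,\theta\leq5$ and $\vr$ is bounded. A dot denotes the derivative in $t:=\theta/\ell$, which is $\vr^{-1}\p$. We set
\[
\tau:=\vr\cos\psi,\qquad h:=\vr\sin\psi .
\]
By \eqref{3.5}, $\dot\vr=\cos\psi+O(\e\vr)$. By \eqref{3.3}, $\vr B$ has the sign of $h$ and $|\sin\psi-B|\leq C\ell^p\vr|h|^{p-1}$. Consequently
\[
\big|[\vr B]^{p-1}-[h]^{p-1}\big|\leq|h|^{p-2}|\vr B-h|\leq C\ell^p|h|^{2p-3}\leq C\ell^p .
\]
Lemma \ref{lemma2} therefore gives
\begin{equation}\label{5.1}
\left\{\begin{aligned}
\dot\tau&=1-|h|^p+O(\e),\qquad\qquad\dot\vt=[h]^{p-1}+O(\e),\\
\dot h&=\tau[h]^{p-1}-\eta\,\tau\,[\tau\cos\vt+h\sin\vt]^{p-1}\sin\vt+O\big(\e|h|+\ell^p|\tau|\big).
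\end{aligned}\right.
\end{equation}
These relations are unchanged by the reversal $(t,\tau,h,\vt)\mapsto(-t,-\tau,h,-\vt)$. For $h>0$, the quantity $\mathcal E:=(\nu+1)h^{2-p}-\vr^2$ satisfies
\begin{equation}\label{5.2}
|\dot{\mathcal E}|\,\leq\,C\big(\eta\vr^p+\ell^p\big)h^{1-p}+C\e .
\end{equation}

The limit system $\dot\tau=1-h^p$, $\dot h=\tau h^{p-1}$, $\dot\vt=h^{p-1}$ conserves $\mathcal E$. We call a point with $\tau=0$ and $h>1$ a \emph{tip}. Consider the limit orbit from a tip with $h^p=(\nu+1)/Z$, where $0<Z\leq1$. It reaches $h=0$ in finite time, at $\tau=-\sqrt{-\mathcal E}$. Since $d\vt=dh/\tau$, on the way $\vt$ increases by
\begin{equation}\label{5.3}
\Theta(Z)=\int_0^1\frac{d\xi}{\sqrt{1-\xi^2-Z(1-\xi^{2-p})}}.
\end{equation}
This function is continuous and strictly increasing, with $\Theta(0)=\pi/2$ and $\Theta(1)=\pi/p$. The orbit $Z=1$ is the loop $\{\mathcal E=0\}$, which starts and ends at $\tau=h=0$. Along the whole loop $\vt$ increases by $\pi+\De$.

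Near $\tau=h=0$ the term containing $\eta$ cannot be neglected. It leads to the model equation
\begin{equation}\label{5.4}
\frac{dk}{d\xi}=\xi\,[k]^{p-1}+f\,|\xi|^p,\qquad f\in\R.
\end{equation}
For positive solutions we put $e:=(\nu+1)k^{2-p}-\xi^2$, so that $e'=2f|\xi|^pk^{1-p}$.

\begin{lemma}[The model passage]\label{lemma5}
Let $f>0$. For each $e_-\in\R$ there is a unique solution of \eqref{5.4} which is positive near $-\infty$ and has $e(-\infty)=e_-$. There is also a unique solution with $k=O(|\xi|)$ at $-\infty$, to which we assign $e_-=-\infty$. All these solutions are positive on $\R$, and $T_f(e_-):=e(+\infty)$ exists in $(0,\infty)$. The map $T_f$ is strictly increasing on $[-\infty,\infty)$ and maps $\R$ onto $(T_f(-\infty),\infty)$. Moreover,
\begin{equation}\label{5.5}
T_f(-\infty)=T_1(-\infty)\,f^{2/(\nu-p)}.
\end{equation}
\end{lemma}

\BPL{lemma5} For bounded $e$ and large $|\xi|$, the right hand side of the equation for $e$ and its derivative in $e$ are $O(|\xi|^{p+1-\nu})$. This is integrable since $\nu>p+2$. Thus finite data at either infinity determine a unique solution near that infinity, which depends continuously on the data and on $f$.

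For small $c$ and large $C$, the band $c|\xi|\leq k\leq C|\xi|$ is forward invariant near $-\infty$. This gives a solution with $k\asymp|\xi|$. The difference $k_0$ of two solutions which are $O(|\xi|)$ satisfies $|k_0|'\leq-c|\xi|^{p-1}|k_0|$ near $-\infty$, so it vanishes.

A first zero of $k$ cannot occur at $\xi\neq0$, where it would have $k'>0$. If it occurred at $\xi=0$, then $k=o(|\xi|)$, so $k'>0$ just to the left of $0$, which is again impossible. Hence $k>0$ and $e(0)>0$. For $\xi>0$ the function $e$ is increasing, and it is bounded by the estimate above. Distinct positive solutions do not meet and have distinct limits, so $T_f$ is strictly increasing. Scaling gives \eqref{5.5}.

Finally, take a solution with $e(+\infty)>T_f(-\infty)$. It lies above the one with $e_-=-\infty$, so it is positive on $\R$ and $k/|\xi|$ is unbounded near $-\infty$. The region $k^{p-1}\geq2f|\xi|^{p-1}$ is backward invariant near $-\infty$, and in it $-(k^{2-p})'\geq c|\xi|$. So $k\geq c|\xi|^{\nu+1}$ near $-\infty$, and $e(-\infty)$ is finite. \qed

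\medskip

We let $T_0$ be the identity on $(0,\infty)$, and we set $T_{-f}:=T_f^{-1}$ on $(T_f(-\infty),\infty)$. By the symmetry $(\xi,f)\mapsto(-\xi,-f)$, in all cases $T_f(e_-)$ is the limit at $+\infty$ of $e$ along a positive solution of \eqref{5.4}. For finite $e_-$, the map $(f,e_-)\mapsto T_f(e_-)$ has an open domain and is continuous.

Let $f(\vt):=-[\cos\vt]^{p-1}\sin\vt$. This function is odd and $\pi$-periodic, it is positive on $(-\pi/2,0)$, and $|f|$ increases on $[0,\pi/4]$. For $0<A<\pi/2$ we define, as far as this is possible,
\[
e_1(A):=T_{f(-A)}(-\infty),\qquad e_{j+1}(A):=T_{f(-A+j\De)}\big(e_j(A)\big).
\]

\begin{lemma}[Chains]\label{lemma6}
Consider a sequence of solutions of \eqref{3.1} with $n\to\infty$ and with initial data
\[
s_1\leq\sqrt n\,\theta\leq\tfrac92,\qquad\tau\to-\tau_0<0,\qquad h\to0,\qquad\vt\to-A\pmod\pi .
\]
Define $d$ by $d^{\nu-p}=\eta$ at the initial point, and suppose that $e_j(A)$ is defined. Then for large $n$ the solution reaches its $j$-th tip, transversally and in bounded time $t$, without meeting $\{B=\cos\de=0\}$. At this tip
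\[
\vt\to-A+(j-1)\De+\frac\pi p\pmod\pi,\qquad \frac{\mathcal E}{d^2}\to e_j(A).
\]
\end{lemma}

\BPL{lemma6} We have $\nu-p=\nu(p-1)$ and $d\asymp\e^{(2-p)/(p-1)}$. Since $p>5/3$,
\begin{equation}\label{5.6}
\e=o(d^2),\qquad\text{and hence}\qquad \ell^p=o(\e d^{\nu}).
\end{equation}
On bounded time intervals $\eta=(1+o(1))d^{\nu-p}$.

\Step{1} Suppose $\tau\leq-d$ and $C_1d^\nu|\tau|\leq|h|\leq|\tau|$, with $C_1$ large. By \eqref{5.1} and \eqref{5.6}, $\frac d{dt}|h|\leq-\frac12|\tau||h|^{p-1}$. So the solution enters the cone $|h|\leq C_1d^\nu|\tau|$ in time $o(1)$, and it stays there while $\tau\leq-C_2d$, for $C_2$ large. Meanwhile $\dot\tau\to1$, and $\vt$ and $\de$ tend to $-A$ modulo $\pi$.

Put $\tau=d\xi$ and $h=d^{\nu+1}k$. On compact sets of $(\xi,k)$, \eqref{5.1} converges to \eqref{5.4} with $f=f(-A)$, since the error is $O(\e d+\ell^pd^{1-\nu})$. Every limit of $k$ is $O(|\xi|)$ at $-\infty$. By Lemma \ref{lemma5}, $k$ converges locally uniformly to a positive solution with $e(+\infty)=e_1(A)$.

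\Step{2} Fix $C_0>|e_1(A)|+1$ and a large number $\xi_0$. At $\tau=\xi_0d$ we have $\mathcal E/d^2=e(\xi_0)+o(1)$. As long as $|\mathcal E|\leq C_0d^2$ and $\vr\geq\xi_0d$, we have $(\nu+1)h^{2-p}\geq\vr^2/2$. So $\vr$ is bounded, $h\geq c\vr^{\nu+1}$, and $(\tau,h)$ is within $o(1)$ of the loop $\{\mathcal E=0\}$. Away from the origin the limit field is smooth and does not vanish on the loop. Near the origin $\dot\tau$ is close to $1$ and $\vr\asymp|\tau|$. Hence the solution follows the loop, and it takes bounded time to return to $\tau=-\xi_0d$. By \eqref{5.2} and \eqref{5.6}, on the way $\mathcal E$ changes by at most
\[
C\eta\int_{\xi_0d}^\infty\vr^{\,p+1-\nu}\,d\vr+C\e\ \leq\ \big(C\xi_0^{\,p+2-\nu}+o(1)\big)d^2 .
\]
For large $\xi_0$ the bound $|\mathcal E|\leq C_0d^2$ therefore persists. By \eqref{5.3}, $\vt$ increases by $\pi/p+o(1)$ on each half of the loop. Letting $\xi_0\to\infty$ gives the claim for $j=1$.

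\Step{3} Rescale the next passage as in Step 1. By Step 2, every limit solves \eqref{5.4} with $f=f(-A+\De)$ and $e(-\infty)=e_1(A)$. If $e_2(A)$ is defined, this limit is unique and positive, and $e(+\infty)=e_2(A)$. Step 2 applies again, and we conclude by induction. From the first passage onwards $h>0$, so $B\neq0$. \qed

\medskip

We shall join one such chain to the reversal of another. The next lemma provides the change of sign which makes this possible.

\begin{lemma}[Matching of energies]\label{lemma7}
There are integers $j,j'\geq1$ and angles $\pi/2-\De<a_-<a_+<\pi/2$ with $a_-+a_+=(j+j'-1)\De$ such that $e_j$ and $e_{j'}$ are defined and continuous near $[a_-,a_+]$, and
\[
\big(e_j(a_+)-e_{j'}(a_-)\big)\big(e_j(a_-)-e_{j'}(a_+)\big)<0.
\]
\end{lemma}

\BPL{lemma7} Let $U:=(\pi/2-\De,\pi/2)$ and $g(A):=e_{1+\lfloor A/\De\rfloor}(A)$. Only maps $T_f$ with $f\geq0$ occur here. The function $g$ is continuous, because $T_0$ is the identity. By \eqref{5.5} it extends continuously to $A=\pi/2$, with $e_1(\pi/2)=0$. The numbers $g(\pi/2)$ and $g(\pi/2-\De)$ are the images of $0$ and $-\infty$ under the same composition of strictly increasing maps. Hence
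\begin{equation}\label{5.7}
g(\pi/2)>g(\pi/2-\De).
\end{equation}
For all but at most one $a\in U$ there is a unique $a^*\in U$ with $a+a^*\in\De\mathbb Z$. As $a$ tends to the two ends of $U$, either $a^*$ tends to one and the same interior point, or it tends to the opposite ends. In both cases \eqref{5.7} excludes $g(a)\equiv g(a^*)$. So there are $a_-<a_+$ in $U$ with $a_-+a_+=l\De$, $l\in\mathbb N$, and $g(a_-)\neq g(a_+)$. Put $a_0:=l\De/2$, so that $|A-a_0|<\De/2$ on $[a_-,a_+]$.

If $l$ is odd, take $j=j'=(l+1)/2$. Then $e_j=g$ near $[a_-,a_+]$, and we are done.

If $l$ is even, take $j'=l/2$ and $j=j'+1$, so that $e_j(A)=T_{f(a_0-A)}(e_{j'}(A))$. This is defined also for $A<a_0$. Indeed, in that case $0<a_0-A<\De-(a_0-A)<\pi/4$, so \eqref{5.5} gives
\[
e_{j'}(A)\geq T_{f(a_0-A-\De)}(-\infty)>T_{|f(a_0-A)|}(-\infty).
\]
With the increasing map $T:=T_{f(a_0-a_+)}$ we have $g(a_+)=e_j(a_+)=T(e_{j'}(a_+))$ and $g(a_-)=e_{j'}(a_-)=T(e_j(a_-))$. The conclusion follows. \qed

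\section{Existence of non-Lipschitz minimisers}\label{section6}

\noindent\textbf{Proof of \eqref{(1)} of Theorem \ref{theorem1}.} Take $j,j',a_\pm$ from Lemma \ref{lemma7}. We use the box of parameters
\[
s\in[s_1,4],\quad K_0\in[\tfrac14,1],\quad A'\in[a_-,a_+],\quad|\zeta_1|\leq2\zeta,\quad|\zeta_2|\leq\zeta,\quad t_0\in[0,T_0].
\]
We fix $\zeta>0$ small, then $m$ from Lemma \ref{lemma4} for $I=[a_--2\zeta,a_++2\zeta]$, then $T_0$ large, and finally we take $n$ large. Since Lemma \ref{lemma6} applies to arbitrary sequences, all limits below are uniform on the box.

\Step{1} \emph{The two chains.} Start the solution of Lemma \ref{lemma4} with $A:=a_-+a_+-A'+\zeta_1$. When it reaches $\vr=1$ it satisfies the hypotheses of Lemma \ref{lemma6}. Follow it from there to the $j$-th tip, and let $(\theta_{\rm L},\vt_{\rm L},\mathcal E_{\rm L})$ be the values at this tip.

By \eqref{5.3} there is $Z\in(0,1)$, continuous in $A'$, with $2\Theta(Z)=3\pi/2-A'$. Start a second solution at the tip
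\begin{equation}\label{6.1}
\theta=\theta_1:=\theta_{\rm L}+\ell t_0,\qquad\tau=0,\qquad h^p=\frac{\nu+1}Z,\qquad\vt=\frac{3\pi}2-\Theta(Z)+\zeta_2 .
\end{equation}
Backwards in time it converges to the limit orbit, which arrives at $h=0$ with $\tau>0$ and $\vt=A'+\zeta_2$. We apply Lemma \ref{lemma6} to its reversal and follow it to the $j'$-th tip. Let $(\theta_{\rm R},\vt_{\rm R},\mathcal E_{\rm R})$ be the values there.

By Lemma \ref{lemma2}, these six quantities are continuous on the box. The values of $d$ for the two chains have ratio $1+o(1)$. After changing $\vt_{\rm R}$ by a fixed multiple of $\pi$, we obtain
\begin{equation}\label{6.2}
\begin{aligned}
\vt_{\rm L}-\vt_{\rm R}&=-\zeta_1-\zeta_2+o(1),\\
(\mathcal E_{\rm L}-\mathcal E_{\rm R})/d^2&=e_j(A)-e_{j'}(A'+\zeta_2)+o(1),\\
t_0-C\ \leq\ (\theta_{\rm R}-\theta_{\rm L})/\ell\ &\leq\ t_0,
\end{aligned}
\end{equation}
with $C$ independent of $T_0$. The first expression has opposite signs on the faces $\zeta_1=\pm2\zeta$. The second has opposite signs on $A'=a_\pm$ if $\zeta$ is small, by Lemma \ref{lemma7}. The third is $\leq0$ for $t_0=0$ and $\geq0$ for $t_0=T_0\geq C$.

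\Step{2} \emph{The last half-loop.} Follow the solution \eqref{6.1} forwards in the region $\{h>0,\ \de<\pi/2\}$, where $\de$ increases. It starts in this region, at $\de=\pi/4+A'/2+\zeta_2$. Let $\mA$ be the set of parameters for which it leaves through $\de=\pi/2$ with $h>0$. Let $\mB$ be the set for which it leaves through $h=0$ with $\de<\pi/2$ and $\vr>0$. Both exits are transversal, by $\p\de=B$ and by \eqref{4.4}. So $\mA$ and $\mB$ are open and disjoint.

The limit orbit arrives at $h=0$ with $\tau<0$ and $\de=\pi/2+\zeta_2$. Hence the face $\zeta_2=\zeta$ lies in $\mA$. If the solution is still in the region at this arrival time, then $\chi:=\pi-\psi=o(1)$ there. From then on, while $\chi$ is small, \eqref{4.4} and \eqref{3.5} give
\begin{equation}\label{6.3}
\p\chi\leq2\chi-\mD-c\,\eta\vr^p\cos^{p-1}\de,\qquad-2\leq\p\log\vr\leq-\tfrac12 .
\end{equation}
Let $b>0$ be small. When $\chi=b\vr^\nu$, \eqref{3.3} gives $\mD\geq c\min\{b^{p-2},\ell^{-p}\}\chi>(2\nu+2)\chi$. So $\chi\leq b\vr^\nu$ persists, and $\de$ increases by at most $Cb$ more. Taking $Cb<\zeta/2$, we see that the face $\zeta_2=-\zeta$ does not meet $\mA$. Thus $H_*:=\dist(\cdot,\mA^c)-\dist(\cdot,\mB^c)$ is $\geq0$ on $\zeta_2=\zeta$ and $\leq0$ on $\zeta_2=-\zeta$.

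\Step{3} \emph{The landing.} Suppose $H_*=0$. If the solution reaches the corner $h=0$, $\de=\pi/2$, we continue it by the scalar solution with $\de\equiv\pi/2$ and $\psi\equiv\pi$. Otherwise it stays in the region. In both cases $\dot\vr\leq-1/2$ after the arrival time, so $\vr\to0$ at a point $\theta_0\in[\theta_1,\theta_1+C\ell]$, and $\psi\to\pi$. Also $\de\to\pi/2$. Indeed, otherwise \eqref{6.3} and $\chi\leq b\vr^\nu$, with $\nu>p$, would force $\chi$ to become negative. By \eqref{3.3} and \eqref{3.5}, $\log(RL)$ has a bounded derivative up to $\theta_0$. Consequently
\begin{equation}\label{6.4}
w\to0\quad\text{and}\quad w'\to-i\,\mathsf v\qquad\text{as }\theta\uparrow\theta_0,\quad\text{for some }\mathsf v>0.
\end{equation}

The point $\theta_0$ is continuous on the closed set $\{H_*=0\}$. To see this, note that a limit of these solutions is a solution on which $\de$ is non-decreasing and at most $\pi/2$. Such a solution is unique up to the corner and scalar after it. Moreover, near $\theta_0$ the remaining time is at most $2\vr$. By Tietze's theorem we extend $\theta_0$ continuously to the box, keeping $0\leq\theta_0-\theta_1\leq C\ell$. Lemma \ref{lemma4}(1) now gives
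\[
s\ \leq\ \sqrt n\,\theta_0\ \leq\ s+\tfrac12(s_0-s_1)+o(1).
\]
Hence, for $\theta_*$ as in Lemma \ref{lemma3}, $\theta_0-\theta_*$ is negative for $s=s_1$ and positive for $s=4$.

\Step{4} \emph{Conclusion.} The six functions
\[
\theta_0-\theta_*,\qquad H,\qquad \mathcal E_{\rm L}-\mathcal E_{\rm R},\qquad\vt_{\rm L}-\vt_{\rm R},\qquad H_*,\qquad\theta_{\rm R}-\theta_{\rm L}
\]
satisfy the Poincar\'e-Miranda conditions for the variables $s,K_0,A',\zeta_1,\zeta_2,t_0$ respectively. Let us fix a common zero. At a tip $\mathcal E$ is a strictly decreasing function of $h$. So at $\theta_{\rm L}=\theta_{\rm R}$ the two solutions have the same $\Pi$, and the same $\de$ modulo $\pi$. After multiplying the second profile by a real constant, they join to a solution $w$ of \eqref{2.2} on $(0,\theta_*)$. By \eqref{6.4} and Lemma \ref{lemma3}, $w$ continues in a $C^1$ fashion to $[\theta_*,\pi/2)$ as a real multiple of $iv$. The momentum $P$ is then continuous, so \eqref{2.2} holds on $(0,\pi/2)$.

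By Lemmas \ref{lemma3} and \ref{lemma4}(2), $w'$ and $w/\sin\theta$ are bounded. Lemma \ref{lemma1} shows that \eqref{2.1} is a weak solution of \eqref{1.2}, and hence the unique minimiser for its boundary values. It is non-zero and homogeneous of degree $\ga<1$. \qed

\section{Irregular minimisers in the superquadratic case}

For $p>2$ we use a different symmetry, under which the system reduces to a single equation with a comparison principle.

\medskip

\noindent\textbf{Proof of \eqref{(3)} of Theorem \ref{theorem1}.} Write $x=(x_1,x')$, $x_1=r\sin\theta$, $\rho:=|x'|=r\cos\theta$ and $k:=n-2$. Fix $1<\ga<1+\al$ and put $\kappa:=(\ga-1)(p-1)$.

\Step{1} By uniqueness, the minimiser inherits the symmetries of its boundary values. So $u=U(x_1,\rho)\,x'/\rho$, with $U$ odd in $x_1$. The singular values of $\D u$ are $|\D U|$, and $|U|/\rho$ with multiplicity $k$. Hence $U$ minimises $\int|\D U|^p+k|U/\rho|^p$ and is a weak solution of
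\begin{equation}\label{7.1}
\operatorname{div}\big(|\D U|^{p-2}\D U\big)=k\rho^{-p}[U]^{p-1}.
\end{equation}

\Step{2} We construct a subsolution $\underline U=r^\ga\varphi(\theta)$ on $\{x_1>0\}$, with $\varphi>0$ and $\varphi'/\varphi=\ga\cot(\theta+\chi(\theta))$. A direct computation shows that $\underline U$ is a subsolution of \eqref{7.1} exactly when
\begin{equation}\label{7.2}
\big(1+(p-2)\cos^2(\theta+\chi)\big)\chi'\ \leq\ \kappa+k\,\om\big(\sin\chi-\ga^{1-p}\om^{p-1}\big),
\end{equation}
where $\om:=\sin\chi+\tan\theta\cos\chi$. Let $0\leq\chi\leq\pi/2$ and let $\theta$ be small, so that $\om\geq\tan\theta$. Since $\ga>1$ and $p>2$, there are $c,C>0$ depending only on $p,\ga$ with $\ga^{1-p}\om^{p-1}\leq(1-c)\sin\chi+C\theta^{p-1}$. The right hand side of \eqref{7.2} is therefore at least $\kappa+c_1k\theta\chi-C_1k\theta^p$. It is at least $\kappa/2+c_1k\theta\chi$ for $\theta\leq\theta_k:=(\kappa/(2C_1k))^{1/p}$ and large $k$.

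Let $\chi$ solve
\[
(p-1)\chi'=\kappa/2+c_1k\theta\chi,\qquad\chi(0)=0 .
\]
Then $\chi(\theta_k)\geq ck^{-1/2}\exp(ck^{1-2/p})$. So for large $k$, $\chi$ reaches $\pi/2$ before $\theta_k$. From that point on we take $\chi\equiv\pi/2$, which also satisfies \eqref{7.2}. There $\underline U$ is a multiple of $\rho^\ga$. Near $\theta=0$ we have $\theta+\chi\leq\ga\theta$, so $\varphi=O(\theta)$ and $\varphi'$ is bounded. Thus $\underline U$ is a Lipschitz subsolution on the upper half ball, and $\underline U\leq Cx_1\rho$ on the upper hemisphere.

\Step{3} Multiply $\underline U$ by a positive constant so that $\underline U\leq U$ on the boundary of the upper half ball. Testing with $(\underline U-U)_+$ and using the monotonicity of both sides of \eqref{7.1}, we get $U\geq\underline U$ inside. So $|u|\geq c|x|^\ga$ along a ray. On the other hand, $u$ is even and vanishes on $\{x_1=0\}$. If it were $C^{1,\al}$ near the origin, we would have $|u|\leq C|x|^{1+\al}$, which contradicts $\ga<1+\al$. This completes the proof of Theorem \ref{theorem1}. \qed

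\end{document}
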